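\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dto}{\dashrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
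\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Jordan-H\"older theorem for stratifying systems]{A short proof of the Jordan-H\"older theorem for stratifying systems in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a stratifying system in an artin extriangulated category. Br\"ustle--Hassoun--Shah--Tattar proved that the category $\F(\Phi)$ of $\Phi$-filtered objects is length and Jordan-H\"older, provided that the objects of the minimal projective system $(\Phi,Q)$ represent left exact functors on $\F(\Phi)$.

We give a short proof in which two filtrations are compared directly, without counting morphisms. The comparison needs only that every deflation in $\F(\Phi)$ onto a member of $\Phi$ is non-zero. This condition is also necessary, and it holds exactly when no member of $Q$ is zero. We also give short proofs of the existence of $(\Phi,Q)$, and of a corrected form of their characterisation of the Jordan-H\"older property by Grothendieck monoids and groups.
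\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic feature of the highest weight categories of Cline--Parshall--Scott \cite{CPS} is that the multiplicities in a good filtration depend only on the object being filtered. Erdmann--S\'aenz \cite[Lem.~1.4]{ES} proved the corresponding statement for stratifying systems of modules. It was extended to triangulated categories by Mendoza--Santiago \cite[Prop.~5.11]{MS}, and to exact categories by Santiago \cite[Prop.~6.5]{Sa}.

Br\"ustle--Hassoun--Shah--Tattar \cite{BHST} treated stratifying systems $\Phi=\{\Phi_i\}_{i=1}^n$ in an extriangulated category $(\A,\BE,\fs)$. Here the Jordan-H\"older property can fail, because the category $\F(\Phi)$ of filtered objects may contain an extriangle $X\to0\to Y\dto$ with $X\neq0$. Their main theorem on stratifying systems, Theorem~\ref{thmx:B} below, gives a sufficient condition for the property to hold. Their proof, like the three just cited, counts morphisms. One takes relative projective objects $Q_i$ for which $\A(Q_i,-)$ is exact on $\F(\Phi)$, and recovers the multiplicities by inverting the triangular matrix formed by the lengths of the modules $\A(Q_i,\Phi_j)$.

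We replace this count by a direct comparison of filtrations. The result involves no projective objects and no finiteness assumption on $\A$.

\begin{thmx}[Theorem~\ref{thm:core}]\label{thmx:A}
Let $\Phi$ be an $\BE$-stratifying system in an extriangulated category, whose members have local endomorphism rings. Suppose that every deflation $M\to\Phi_i$ in $\F(\Phi)$ is non-zero. Then $\F(\Phi)$ is length and Jordan-H\"older, and its simple objects are the $\Phi_i$, up to isomorphism.
\end{thmx}

The idea is as follows. A filtration of $M$ in which $\Phi_1$ occurs $m$ times gives a deflation $M\to\Phi_1^{\oplus m}$. Any two such deflations factor through each other, and the hypothesis forces the comparison maps to be invertible. We may therefore remove $\Phi_1$ and use induction. A few more lines give the theorem of \cite{BHST}.

\begin{thmx}[Theorem~\ref{thm:main}; {\cite[Thm.~B]{BHST}}]\label{thmx:B}
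Let $(\Phi,Q)$ be a minimal projective $\BE$-stratifying system in an artin extriangulated category. If each $\A(Q_i,-)$ is left exact on $\F(\Phi)$, then $\F(\Phi)$ is length and Jordan-H\"older, and its simple objects are the $\Phi_i$, up to isomorphism.
\end{thmx}

The whole proof is in Subsections~\ref{subsec:core} and~\ref{subsec:main}, and it rests only on the elementary facts in Section~\ref{sec:prelim}. Besides the counting argument, it avoids the material on weak idempotent completeness, decompositions of extriangles and simple objects \cite[Prop.~2.5, Lem.~2.7, Prop.~3.6, Lem.~3.7, Cor.~3.8]{BHST} on which the original proof depends.

Left exactness is not a necessary condition \cite[Exam.~5.5]{BHST}, whereas the hypothesis of Theorem~\ref{thmx:A} is. The first assertion of the next result is \cite[Thm.~A]{BHST}. We prove it without first showing that $\F(\Phi)$ is closed under direct summands.

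\begin{thmx}[Theorems~\ref{thm:existence} and~\ref{thm:sharp}]\label{thmx:C}
Every $\BE$-stratifying system $\Phi$ in an artin extriangulated category is part of a minimal projective one $(\Phi,Q)$, unique up to isomorphism. The category $\F(\Phi)$ is length and Jordan-H\"older if and only if $Q_i\neq0$ for all $i$.
\end{thmx}

The remaining main result of that paper, \cite[Thm.~C]{BHST}, concerns Grothendieck monoids and groups and follows Enomoto's work on exact categories \cite{En}. It needs a correction. In Section~\ref{sec:monoid} we give a short proof of a corrected statement, and in Section~\ref{sec:examples} we show that the added hypotheses cannot be dropped.

Several ideas used here come from earlier work. Reordering a filtration is standard; see \cite[Prop.~4.7]{MS}, \cite[Lems.~3.5--3.7]{Zh} and \cite[Prop.~4.4]{BHST}. For modules, multiplicities can be read off from a canonical trace filtration; see \cite{DR,MOSS}. Our comparison is a substitute for traces. It is an instance of the uniqueness of minimal approximations, which Dugas \cite{Du} applied to torsion pairs in triangulated categories. The closest criterion to Theorem~\ref{thmx:A} that we know is due to Wang--Wei--Zhang--Zhang \cite[Lem.~3.9, Thm.~3.10]{WWZZ}. They show that the category filtered by a semibrick is Jordan-H\"older exactly when all inflations out of the bricks are non-zero. Their proof uses that morphisms between the factors are zero or invertible, which is false for general stratifying systems.

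\section{Preliminaries}\label{sec:prelim}

\subsection{Extriangulated categories}

Throughout, $(\A,\BE,\fs)$ is an extriangulated category in the sense of Nakaoka--Palu \cite{NP}. In an extriangle
\begin{equation}\label{eqn:extriangle}
A\xrightarrow{\ a\ }B\xrightarrow{\ b\ }C\overset{\delta}{\dto},
\end{equation}
we call $a$ an \emph{inflation} and $b$ a \emph{deflation}. We use the following axioms and first consequences from \cite[Secs.~2, 3]{NP}.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} Extriangles are closed under isomorphisms and finite direct sums. The zero extension is realised by the split sequence $A\to A\oplus C\to C$.

\item\label{E2} For each object $Z$, the extriangle \eqref{eqn:extriangle} induces exact sequences
\begin{gather*}
\A(C,Z)\to\A(B,Z)\to\A(A,Z)\xrightarrow{x\mapsto x_*\delta}\BE(C,Z)\to\BE(B,Z)\to\BE(A,Z),\\
\A(Z,A)\to\A(Z,B)\to\A(Z,C)\xrightarrow{z\mapsto z^*\delta}\BE(Z,A)\to\BE(Z,B)\to\BE(Z,C);
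\end{gather*}
see \cite[Cor.~3.12]{NP}. In particular, $a_*\delta=0$. Moreover, $a$ is invertible if and only if $C=0$, and $b$ is invertible if and only if $A=0$.

\item\label{E3} Given extriangles $K\to X\xrightarrow{q}Z\dto$ and $L\to Y\xrightarrow{p}X\dto$, there are extriangles $K'\to Y\xrightarrow{qp}Z\dto$ and $L\to K'\to K\dto$. The dual statement also holds. These are parts of the axioms (ET4)$^{\op}$ and (ET4).

\item\label{E4} Given \eqref{eqn:extriangle} and an extriangle $A'\to B\xrightarrow{ub}C'\dto$ with $u\colon C\to C'$ invertible, we have $A\cong A'$. This follows from (ET3)$^{\op}$ and \cite[Cor.~3.6]{NP}.
\end{enumerate}

A full extension-closed subcategory $\B$ is again extriangulated, its extriangles being those with all three terms in $\B$. Inflations and deflations \emph{in $\B$} refer to this structure. By \ref{E3}, both classes are closed under composition.

We call $\A$ \emph{artin} if it is idempotent complete, $\A$ and $\BE$ are linear over a commutative artinian ring, and all the modules $\A(X,Y)$ and $\BE(X,Y)$ have finite length. Indecomposable objects then have local endomorphism rings.

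Suppose that $\End(T)$ is local. Its radical consists of the non-units, and the radical of a matrix ring is computed entrywise. Reducing modulo the radical therefore gives the following.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} If $x\in\End(T^{\oplus m})$ has no invertible entry, then $1-x$ is invertible.
\item\label{L2} If $T^{\oplus m}\cong T^{\oplus m'}$, then $m=m'$.
\end{enumerate}

\subsection{Filtered objects}

Let $\X$ and $\Y$ be classes of objects. We write $\X*\Y$ for the class of middle terms of extriangles $X\to M\to Y\dto$ with $X\in\X$ and $Y\in\Y$. By \ref{E3}, the operation $*$ is associative.

An \emph{$\X$-filtration} of $M$, of \emph{length} $t\geq0$, is a sequence of extriangles $M_{l-1}\to M_l\to X_l\dto$ for $1\leq l\leq t$, with $M_0=0$, $M_t=M$ and $X_l\in\X$. The \emph{factors} $X_l$ are considered up to isomorphism. Thus, $M$ has a filtration with factors $X_1,\ldots,X_t$ if and only if $M\in X_1*\cdots*X_t$, where the empty product consists of the zero objects. The objects that have an $\X$-filtration form the full subcategory $\F(\X)$. Associativity gives the first two facts below, and \ref{E2} gives the third.

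\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} In \eqref{eqn:extriangle}, filtrations of $A$ and $C$ give a filtration of $B$ whose factors are those of $A$ followed by those of $C$. Hence, $\F(\X)$ is extension-closed.
\item\label{F2} If $0\neq M\in\F(\X)$, then there are an inflation $X\to M$ and a deflation $M\to X'$ in $\F(\X)$ with $X,X'\in\X$.
\item\label{F3} If one of $\A(-,Z)$, $\A(Z,-)$ and $\BE(Z,-)$ vanishes on $\X$, then it vanishes on $\F(\X)$.
\end{enumerate}

\begin{definition}[{\cite[Defs.~3.1, 3.5]{BHST}}]
A non-zero object $S$ is \emph{simple} if every inflation $A\to S$ is zero or invertible. A \emph{composition series} is a filtration with simple factors. An extriangulated category is \emph{length} if every object has a composition series and the lengths of these series are bounded for each object. It is \emph{Jordan-H\"older} if any two composition series of an object have the same factors up to permutation. We say that \emph{$0$ is simple-like} if the existence of an inflation $A\to0$ implies $A=0$.
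\end{definition}

\section{Stratifying systems}

\subsection{The Jordan-H\"older property}\label{subsec:core}

We begin with the systems themselves.

\begin{definition}[{\cite[Def.~4.3]{BHST}}]
A family $\Phi=\{\Phi_i\}_{i=1}^n$ of indecomposable objects is an \emph{$\BE$-stratifying system} if:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\A(\Phi_j,\Phi_i)=0$ for $j>i$; and
\item\label{S2} $\BE(\Phi_j,\Phi_i)=0$ for $j\geq i$.
\end{enumerate}
We write $\Phi_{>i}$ for the subsystem $\{\Phi_{i+1},\ldots,\Phi_n\}$.
\end{definition}

\begin{setup}\label{setup}
In this section, $\Phi$ is an $\BE$-stratifying system such that each $\End(\Phi_i)$ is local. The last requirement is automatic if $\A$ is artin.
\end{setup}

\begin{thm}\label{thm:core}
Suppose that the following condition holds.
\begin{enumerate}[label=\textup{(D)}]
\item\label{D} For each $i$, every deflation $M\to\Phi_i$ in $\F(\Phi)$ is non-zero.
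\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item any two $\Phi$-filtrations of an object have the same factors up to permutation; and
\item the simple objects of $\F(\Phi)$ are the $\Phi_i$, up to isomorphism.
\end{enumerate}
Consequently, $\F(\Phi)$ is length and Jordan-H\"older.
\end{thm}

\begin{proof}
(i)\; We use induction on $n$. The case $n=0$ is trivial, and $\Phi_{>1}$ inherits \ref{D}. Put $T=\Phi_1$, and take two $\Phi$-filtrations of $M$, in which $T$ occurs $m$ and $m'$ times, respectively.

By \ref{S2}, every object of $T*\Phi_j$ is isomorphic to $T\oplus\Phi_j$, and so lies in $\Phi_j*T$. By associativity, we may move all the factors $T$ to the right and merge them. This gives extriangles
\[
N\longrightarrow M\xrightarrow{\ g\ }T^{\oplus m}\dto
\qquad\text{and}\qquad
N'\longrightarrow M\xrightarrow{\ g'\ }T^{\oplus m'}\dto,
\]
where $N,N'\in\F(\Phi_{>1})$ are filtered by the remaining factors of the first and second filtration, respectively.

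By \ref{S1} and \ref{F3}, we have $\A(N,T)=0=\A(N',T)$. Hence, $g'=ug$ and $g=vg'$ for some morphisms $u$ and $v$, and so $(1-vu)g=0$. Suppose that some row $r\colon T^{\oplus m}\to T$ of $1-vu$ has an invertible entry. Then $r$ is a coordinate projection up to an automorphism of $T^{\oplus m}$, so it is a deflation in $\F(\Phi)$. Thus $rg=0$ is a deflation in $\F(\Phi)$, contrary to \ref{D}.

Therefore $vu$ is invertible by \ref{L1}. By symmetry so is $uv$, and $u$ is an isomorphism. Now $m=m'$ by \ref{L2}, and $N\cong N'$ by \ref{E4}. The remaining factors agree by induction.

(ii)\; By (i) and \ref{F1}, the length of a $\Phi$-filtration is an invariant that is additive on extriangles. So in an extriangle $A\to\Phi_i\to C\dto$ in $\F(\Phi)$, one of $A$ and $C$ has length $0$ and is zero. Hence, $\Phi_i$ is simple.

Conversely, let $S$ be simple. By \ref{F2}, there is an extriangle $A\xrightarrow{a}S\xrightarrow{b}\Phi_j\dto$ in $\F(\Phi)$. As $\Phi_j\neq0$, the inflation $a$ is not invertible, so $a=0$. By \ref{E2}, we then have $sb=1$ for some $s$. The non-zero idempotent $bs$ of the local ring $\End(\Phi_j)$ equals $1$, and so $S\cong\Phi_j$.

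By (ii), the composition series in $\F(\Phi)$ are the $\Phi$-filtrations, so the last assertion follows from (i).
\end{proof}

\begin{remark}
In an exact category, deflations are epimorphisms and \ref{D} is automatic. Thus, Theorem~\ref{thm:core} recovers the uniqueness of multiplicities in \cite{ES,Sa} without constructing any relative projective or injective objects.
\end{remark}

\subsection{Projective $\BE$-stratifying systems}\label{subsec:main}

Recall that a morphism $q$ is \emph{right minimal} if every endomorphism $f$ with $qf=q$ is invertible. Equivalently, $1-e$ is invertible for every endomorphism $e$ with $qe=0$. In particular, a right minimal morphism is zero only if its domain is zero.

\begin{definition}[{\cite[Def.~4.8]{BHST}}]
Let $Q=\{Q_i\}_{i=1}^n$ be a family of objects, which are allowed to be zero. The pair $(\Phi,Q)$ is a \emph{projective $\BE$-stratifying system} if:
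\begin{enumerate}[label=\textup{(PS\arabic*)},leftmargin=4em]
\item\label{PS1} $\BE(Q_i,\Phi_j)=0$ for all $i$ and $j$; and
\item\label{PS2} for each $i$ there is an extriangle $K_i\to Q_i\xrightarrow{q_i}\Phi_i\dto$ with $K_i\in\F(\Phi_{>i})$.
\end{enumerate}
It is \emph{minimal} if every $q_i$ is right minimal.
\end{definition}

The extriangles in \ref{PS2} lie in $\F(\Phi)$. By \ref{PS1}, \ref{F3} and \ref{E2}, the deflation $q_i$ factors through every deflation onto $\Phi_i$ in $\F(\Phi)$. Hence,
\begin{equation}\label{eqn:D}
\text{\ref{D} holds if and only if $q_i\neq0$ for all $i$.}
\end{equation}

As in \cite[Def.~4.15]{BHST}, the functor $\A(Q_i,-)$ is \emph{left exact on $\F(\Phi)$} if it sends inflations in $\F(\Phi)$ to injective maps. We can now prove Theorem~\ref{thmx:B}, without assuming that $\A$ is artin. The argument below is a shortened form of the proof of \cite[Lem.~4.16]{BHST}.

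\begin{thm}\label{thm:main}
Let $(\Phi,Q)$ be a minimal projective $\BE$-stratifying system such that each $\A(Q_i,-)$ is left exact on $\F(\Phi)$. Then all the conclusions of Theorem~\ref{thm:core} hold. In particular, $\F(\Phi)$ is length and Jordan-H\"older.
\end{thm}

\begin{proof}
By \eqref{eqn:D}, it suffices to show that no $q_i$ is zero. Otherwise, take the largest $i$ with $q_i=0$. Then $Q_i=0$ by minimality, and $K_i\neq0$ because $\Phi_i\neq0$. By \ref{F2}, there is an inflation $\Phi_j\to K_i$ in $\F(\Phi)$ with $j>i$. The composite $\Phi_j\to K_i\to Q_i=0$ is an inflation in $\F(\Phi)$, so left exactness gives $\A(Q_j,\Phi_j)=0$. Thus $q_j=0$, contrary to the choice of $i$.
\end{proof}

\subsection{Existence and a converse}

In this subsection, we assume that $\A$ is artin. As in \cite{DR,MS,BHST}, we build $Q_i$ from universal extensions; see also Adachi--Tsukamoto \cite{AT}. We keep the deflation right minimal at every step, so that no summand has to be removed afterwards.

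\begin{lem}\label{lem:universal}
Let $T\in\Phi$ and $X\in\A$. There is an extriangle $T^{\oplus m}\xrightarrow{a}Y\xrightarrow{p}X\overset{\delta}{\dto}$ such that $\BE(Y,T)=0$ and $p$ is right minimal.
\end{lem}

\begin{proof}
Choose generators $\delta_1,\ldots,\delta_m$ of the $\End(T)$-module $\BE(X,T)$, with $m\geq0$ as small as possible. Realise the extension $\delta\in\BE(X,T^{\oplus m})$ with these components. The map $\A(T^{\oplus m},T)\to\BE(X,T)$ in \ref{E2} is surjective and $\BE(T,T)=0$, so $\BE(Y,T)=0$.

Let $e\in\End(Y)$ satisfy $pe=0$. Then $e=ar$ for some $r\colon Y\to T^{\oplus m}$, and $(ra)_*\delta=0$. Each row of $ra$ is thus a linear relation among the $\delta_l$, and has no invertible entry because $m$ is minimal. By \ref{L1}, the morphism $1-ra$ is invertible. Hence so is $1-e$, with inverse $1+a(1-ra)^{-1}r$.
\end{proof}

\begin{thm}\label{thm:existence}
There is a family $Q$ in $\F(\Phi)$, unique up to isomorphism, such that $(\Phi,Q)$ is a minimal projective $\BE$-stratifying system.
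\end{thm}

\begin{proof}
Fix $i$. For $j=i,\ldots,n$, we construct an extriangle $K\xrightarrow{k}X\xrightarrow{q}\Phi_i\dto$ such that $K\in\F(\{\Phi_{i+1},\ldots,\Phi_j\})$, the morphism $q$ is right minimal, and $\BE(X,\Phi_l)=0$ for $l\leq j$. The case $j=n$ gives $Q_i$. For $j=i$, take $q$ to be the identity.

Given the extriangle for $j<n$, apply Lemma~\ref{lem:universal} to $X$ and $T=\Phi_{j+1}$. We have $\BE(Y,\Phi_l)=0$ for $l=j+1$ by the lemma, and for $l\leq j$ by \ref{S2} and \ref{E2}. By \ref{E3}, there is an extriangle $K'\to Y\xrightarrow{qp}\Phi_i\dto$ with $K'\in T^{\oplus m}*K$. It remains to show that $qp$ is right minimal.

Let $e\in\End(Y)$ satisfy $qpe=0$. Then $pe=kt$ for some $t\colon Y\to K$. Since $\A(T,K)=0$ by \ref{S1} and \ref{F3}, we have $t=sp$ for some $s\colon X\to K$. Thus $p(1-e)=wp$, where $w=1-ks$ is invertible because $q$ is right minimal. As $\BE(Y,T)=0$, there is $f\in\End(Y)$ with $pf=w^{-1}p$. Then
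\[
pf(1-e)=p=p(1-e)f.
\]
Since $p$ is right minimal, both $f(1-e)$ and $(1-e)f$ are invertible, and so is $1-e$.

Finally, any two choices of $q_i$ factor through each other. Being right minimal, they are isomorphic.
\end{proof}

The next observation is due to Klapproth \cite[Prop.~3.6]{BHST}; we repeat the proof.

\begin{lem}\label{lem:zero}
In any extriangulated category with a simple object $S$, the object $0$ is simple-like.
\end{lem}

\begin{proof}
The direct sum of an inflation $A\to0$ and the identity of $S$ is the projection $A\oplus S\to S$. This is a non-zero inflation, hence invertible, so $A=0$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $(\Phi,Q)$ be a minimal projective $\BE$-stratifying system with $n\geq1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\F(\Phi)$ is length and Jordan-H\"older.
\item $\F(\Phi)$ has a simple object.
\item $0$ is simple-like in $\F(\Phi)$.
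\item $Q_i\neq0$ for all $i$.
\item Condition \ref{D} holds.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds, then a composition series of $\Phi_1$ provides a simple object. Lemma~\ref{lem:zero} gives (ii) $\Rightarrow$ (iii). If (iii) holds and $Q_i=0$, then $K_i=0$ and hence $\Phi_i=0$, which is absurd; so (iv) holds. Minimality and \eqref{eqn:D} give (iv) $\Rightarrow$ (v), and Theorem~\ref{thm:core} gives (v) $\Rightarrow$ (i).
\end{proof}

\section{The Grothendieck monoid and the Jordan-H\"older property}\label{sec:monoid}

Let $\A$ be any skeletally small extriangulated category, and let $\Sigma$ be the set of isomorphism classes of its simple objects. The \emph{Grothendieck monoid} $\M(\A)$ is the commutative monoid generated by the isomorphism classes $[X]$ of objects, subject to $[0]=0$ and to $[B]=[A]+[C]$ for each extriangle \eqref{eqn:extriangle}; see \cite{BHST,EnS}. The \emph{Grothendieck group} $K_0(\A)$ is the abelian group with the same presentation. We call these \emph{free on $\Sigma$} if the canonical map $\bN^{(\Sigma)}\to\M(\A)$, respectively $\bZ^{(\Sigma)}\to K_0(\A)$, is bijective.

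\begin{thm}\label{thm:monoid}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\A$ is length and Jordan-H\"older.
\item $\M(\A)$ is free on $\Sigma$, and $0$ is simple-like.
\item $K_0(\A)$ is free on $\Sigma$, and every object has a composition series.
\end{enumerate}
\end{thm}

\begin{proof}
A composition series of $M$ with multiplicity vector $\mu\in\bN^{(\Sigma)}$ gives
\begin{equation}\label{eqn:class}
[M]=\sum_{S\in\Sigma}\mu_S[S]
\end{equation}
in both $\M(\A)$ and $K_0(\A)$. If either of these is free on $\Sigma$, then $M$ determines $\mu$. This proves (iii) $\Rightarrow$ (i).

Assume (i). Then $\mu(M)$ is well defined, and it is additive on extriangles by \ref{F1}. By \eqref{eqn:class}, it induces inverses of both canonical maps. An extriangle $A\to0\to C\dto$ gives $\mu(A)+\mu(C)=0$, so $A=0$. Thus (ii) and (iii) hold.

Assume (ii). To obtain (i), we need only construct composition series. In any extriangle \eqref{eqn:extriangle}, we have $B=0$ if and only if $A=C=0$. So sending zero objects to $0$ and all others to $\infty$ defines a monoid homomorphism $\M(\A)\to\{0,\infty\}$. Hence, $[M]=0$ only if $M=0$. Let $\nu(M)\in\bN$ be the sum of the coordinates of $[M]$; it is additive, and positive for $M\neq0$. If $M$ is neither zero nor simple, then there is an extriangle $A\to M\to C\dto$ with $A,C\neq0$, so $\nu(A),\nu(C)<\nu(M)$. Induction on $\nu$ and \ref{F1} finish the proof.
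\end{proof}

\begin{remark}
In \cite[Thm.~C]{BHST}, the category is assumed to be weakly idempotent complete, and the second clauses of (ii) and (iii) are absent. By Lemma~\ref{lem:zero}, the clause in (ii) is automatic when $\Sigma\neq\emptyset$, so in that case we recover their equivalence of (i) and (ii). In general neither clause can be omitted; see Examples~\ref{ex:monoid} and~\ref{ex:group}.
\end{remark}

\section{Examples}\label{sec:examples}

Let $k$ be an algebraically closed field.

\begin{example}
Consider the bounded derived category of the quiver $1\to2\to3\to4$ over $k$, with the notation of \cite[Sec.~5]{BHST}. The system $\Phi=(N[1],S_2,P_3)$ of \cite[Exam.~5.5]{BHST} has $Q=(S_3[1],P_2,P_3)$. The functor $\A(Q_2,-)$ is not left exact on $\F(\Phi)$, and the Jordan-H\"older property is checked there by inspecting extriangles. Since no $Q_i$ is zero, it follows at once from Theorem~\ref{thm:sharp}. On the other hand, the system $\Phi=(P_2[1],S_2,P_3)$ of \cite[Exam.~5.4]{BHST} has $Q_1=0$, so its category $\F(\Phi)$ has no simple objects at all.
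\end{example}

In the last two examples, $\mathcal V$ is the abelian category of $k$-vector spaces of at most countable dimension. The categories that appear are skeletally small and weakly idempotent complete.

\begin{example}\label{ex:monoid}
Let $\A=D^b(\mathcal V)$. The triangles $X\to0\to X[1]\dto$ show that $\M(\A)$ is a group, and that $0$ is not simple-like. So $\Sigma=\emptyset$ by Lemma~\ref{lem:zero}. Since $X\oplus X^{(\bN)}\cong X^{(\bN)}$ for every $X$, we have $\M(\A)=K_0(\A)=0$. Both are therefore free on $\Sigma$, but $\A$ is not length.
\end{example}

\begin{example}\label{ex:group}
Let $\B$ be the Serre quotient of $\mathcal V$ by the finite-dimensional spaces. Up to isomorphism, $\B$ has exactly one non-zero object $V$, and $V\cong V\oplus V$. Hence, $\B$ has no simple objects and $K_0(\B)=0$. The abelian category $\A=(\operatorname{mod}k)\times\B$ has a single simple object $(k,0)$, whose class is a basis of $K_0(\A)\cong\bZ$. However, $(0,V)$ has no composition series.
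\end{example}

\end{document}
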